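\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\tp}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\dt}{\delta}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Ru}{\mathcal{R}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Rm}{\mathrm{R}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ext}{\mathrm{Ext}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Generators of Mickelsson algebras without localization}
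\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g$ be a complex simple Lie algebra and $\g'$ the semisimple part of a Levi subalgebra. We prove that the Mickelsson algebra $Z_q(\g,\g')$, taken without any localization, is Noetherian, finitely generated, and free over $U_q(\h)$. For orthogonal and symplectic pairs of corank one we express a finite set of its generators through the R-matrix. The set consists of the lowering and raising operators and of quadratic elements of zero weight.
\end{abstract}

\section{Introduction}
The step algebra of a pair $\g'\subset\g$ was defined by Mickelsson \cite{Mick} as the normalizer of the left ideal generated by $\g'_+$, taken modulo that ideal. It acts on the $\g'$-singular vectors of every $\g$-module. Zhelobenko \cite{Zh} found that its structure becomes transparent once the denominators of the extremal projector \cite{AST} are inverted. Most later work, including the quantum version \cite{Kek,KO}, relies on this localization.

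For quantum orthogonal and symplectic pairs of corank one, Ashton and Mudrov \cite{AM} expressed the lowering and raising operators through the R-matrix. Mudrov \cite{M} removed their poles and zeros. Mudrov and Stukopin \cite{MS1,MS2} extended the construction to all Levi subalgebras and obtained PBW bases. In all these results the operators generate the \emph{localized} algebra. An element of the Mickelsson algebra $Z_q(\g,\g')$ itself is only known to become a polynomial in them after multiplication by a Cartan factor. To our knowledge, no generating set of $Z_q(\g,\g')$ has been found for these pairs. In the classical setting it has even been stated that Mickelsson algebras are not finitely generated in general, \cite[Introduction]{H}.

Here we remove the localization. For every simple $\g$, every Levi subalgebra and every $q$ that is not a root of unity, we prove that $Z_q(\g,\g')$ is Noetherian, finitely generated, and free over $U_q(\h)$ (Theorem \ref{general}). The same proof covers all classical reductive pairs. For the pairs of \cite{AM} we give explicit generators (Theorem \ref{main}): the regularized lowering and raising operators, and a finite family of quadratic elements built from the R-matrix. In types $C$ and $D$ the operators of degree one do not suffice (Proposition \ref{sharp}). We do not obtain defining relations, nor explicit generators for a general Levi subalgebra.

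Our first tool is a pole-free form of the Zhelobenko automorphisms \cite{Zh,KO}, defined as in the theory of dynamical Weyl groups \cite{TV,EV}. It moves any local question to a dominant weight, where the extremal projector is regular. For $q=1$, this normalization and the freeness of the modules of singular vectors are due to Ginzburg and Riche \cite{GR}. Our proof of the Noetherian property follows the scheme used by Bezrukavnikov, Braverman and Positselskii \cite{BBP} for differential operators on the basic affine space. The second tool is a determinant formula, whose classical case for extremal weights goes back to Kashiwara \cite{Ka}. We apply it to a Koszul complex in order to factor out step operators. The quadratic generators are similar to the elements through which twisted Yangians act on classical multiplicity spaces, \cite{Mol}.

\subsection{Quantized universal enveloping algebra}
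We keep the conventions of \cite{AM}. Let $q=e^\hbar\in\C$ be not a root of unity, $[x]_q=\frac{q^x-q^{-x}}{q-q^{-1}}$, and $q_\al=q^{(\al,\al)/2}$. The algebra $A=U_q(\g)$ is generated by $e_\al,f_\al$, for $\al$ in the set $\Pi$ of simple roots, and by $K_\bt=q^{h_\bt}$, for $\bt$ in the root lattice. They satisfy the $q$-Serre relations and
$$
K_\bt e_\al=q^{(\al,\bt)}e_\al K_\bt,\quad K_\bt f_\al=q^{-(\al,\bt)}f_\al K_\bt,\quad
[e_\al,f_{\al'}]=\dt_{\al\al'}\frac{K_\al-K_\al^{-1}}{q_\al-q_\al^{-1}} .
$$
The coproduct is $\Delta(e_\al)=e_\al\tp K_\al+1\tp e_\al$, $\Delta(f_\al)=f_\al\tp1+K_\al^{-1}\tp f_\al$. The $K_\bt$ span the Laurent polynomial ring $U^0=U_q(\h)$. Nothing below changes if their lattice is enlarged. Equality up to a unit of $U^0$ is written $\doteq$.

Fix $\Pi'\subset\Pi$. Let $\g'$ be the corresponding semisimple subalgebra, with positive roots $\Rm'^+$, Weyl group $\Wc$ and Weyl vector $\rho$. Let $U=U^-U^0U^+$ be the subalgebra generated by $U^0$ and $e_\al,f_\al$, $\al\in\Pi'$. In expressions for ideals and submodules, $\g'_+$ and $\g'_-$ stand for the spans of these $e_\al$ and $f_\al$. With $J=A\g'_+$, the Mickelsson algebra is
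$$
Z=Z_q(\g,\g')=\{x\in A:\ \g'_+x\subset J\}/J .
$$

Filter $A$ by giving degree one to $e_\al,f_\al$ with $\al\notin\Pi'$ and degree zero to $U$. The algebra $\Ac=\gr A$ has the same presentation, except that $[e_\al,f_\al]=0$ for $\al\notin\Pi'$. The PBW filtration of De Concini and Kac \cite{DK} degenerates $U^+$ to a skew polynomial ring, and $A$ and $\Ac$ to skew polynomial rings with the $K_\bt$ inverted. In particular, $\Ac$ is a Noetherian domain.

Let $A_+$ and $A_-$ be the subalgebras generated by $\ad(U)(e_\al K_\al^{-1})$ and by $\ad(U)f_\al$, $\al\notin\Pi'$. The first lies in the algebra generated by all $e_\al K_\al^{-1}$, and the second in $U_q(\g_-)$. They are the coinvariants of the Hopf projections $U\cdot U_q(\g_\pm)\to U$, so $U\cdot U_q(\g_\pm)=A_\pm\tp U$ by Radford's theorem \cite{R}. Thus $A_\pm$ is a graded $\ad(U)$-module with character $\prod_\bt(1-e^{\pm\bt})^{-1}$, where $\bt$ runs over the positive roots outside $\Rm'^+$. Put $P=A_-A_+=\bigoplus_dP_d$. The modules $P_d$ are finite dimensional and $A=P\tp U$. In $\Ac$ the space $P$ is the subalgebra of coinvariants, and $P=A_-\tp A_+=A_+\tp A_-$ there.

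\section{Mickelsson algebras of Levi subalgebras}
\subsection{Singular vectors}
Let $M=U/U\g'_+$ be the universal Verma module. It is a $(U,U^0)$-bimodule, and it specializes to the Verma modules $M_\la$ with highest vectors $1_\la$. For a finite dimensional $U$-module $E$ of type one, let $L(E)=\bigoplus_\mu L(E)[\mu]$ be the space of vectors in $E\tp M$ killed by $\g'_+$, graded by the adjoint weight. Since $A/J=\bigoplus_dP_d\tp M$ as a $U$-module,
\begin{equation}\label{Zsum}
Z=\bigoplus_{d\geqslant0}L(P_d).
\end{equation}
The same decomposition identifies the Mickelsson algebra of $\Ac$ with $G=\gr Z$, where $G_d=L(P_d)$.

We view $U^0$ as a ring of functions on $\h^*$, with $K_\bt(\nu)=q^{(\nu,\bt)}$. A statement about left $U^0$-modules holds \emph{at $\nu$} if it holds after localization at the maximal ideal of $\nu$. On elements of weight $\mu$, evaluation at $\nu$ on the left is evaluation at $\la=\nu-\mu$ on the right. Define $z(\la)\in E\tp U^-$ by $z1_\la=z(\la)1_\la$. For $z,z'\in G$ with $z'$ of weight $\mu'$, we have
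\begin{equation}\label{product}
(zz')(\la)=z(\la+\mu')\,z'(\la)\in PU^-\subset\Ac .
\end{equation}

For a root $\al$ of $\g'$ put $l_\al(\nu)=(\nu+\rho,\al^\vee)$, and abbreviate $[l_\al+n]_{q_\al}\in U^0$ to $[l_\al+n]$. As $q$ is not a root of unity, there is a $\mathbb{Q}$-linear map $\Re\colon\C\to\mathbb{R}$ with $\Re(1)=1$ and $\Re(\pi i/\hbar)=0$. For $q>0$ one can take the usual real part. If $[l_\al+n]$ vanishes at $\nu$, with $n\in\Z$, then $\Re\, l_\al(\nu)=-n$. We call $\nu$ \emph{dominant} if $\Re\, l_\al(\nu)\geqslant0$ for all $\al\in\Rm'^+$. Every orbit of the action $w\cdot\nu=w(\nu+\rho)-\rho$ of $\Wc$ contains a dominant point.

The module $E\tp M$ is freely generated over $U^-$ by $E\tp U^0$. Reduction modulo $\g'_-(E\tp M)$ therefore gives a map $\varpi\colon L(E)[\mu]\to E[\mu]\tp U^0$.

\begin{lemma}\label{projector}
At a dominant point, $E\tp M=L(E)\oplus\g'_-(E\tp M)$, and the projector $\wp$ onto $L(E)$ commutes with $U$-homomorphisms. Thus $\varpi$ is bijective at dominant points, and it is injective everywhere.
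\end{lemma}
\begin{proof}
The extremal projector \cite{KT} satisfies $\g'_+\wp=\wp\g'_-=0$ and is congruent to $1$ modulo $\g'_-$ on the left and modulo $\g'_+$ on the right. It is a product over $\al\in\Rm'^+$ of series in $f_\al^ke_\al^k$ with denominators $[l_\al+1]\cdots[l_\al+k]$. These do not vanish at dominant points, and the series terminate on each vector. Injectivity follows because $L(E)$ has no $U^0$-torsion.
\end{proof}

\subsection{Reflections}
\begin{propn}\label{reflections}
For each $\al\in\Pi'$ there is an involution $s_\al$ of $L(E)$, natural in $E$, which maps $L(E)[\mu]$ onto $L(E)[s_\al\mu]$. It is semilinear with respect to the shifted action of $s_\al$ on $U^0$, and $z(\la)=0$ if and only if $(s_\al z)(s_\al\cdot\la)=0$. On $Z$ and on $G$ it is an algebra automorphism.
\end{propn}
\begin{proof}
Write $f=f_\al$. By the Serre relations, its powers form an Ore set in $U^-$. On $E\tp U^-[f^{-1}]$ let $f$ act from the left through the coproduct and from the right by multiplication, and put $\Theta(x)=fxf^{-1}$.

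The operator $\Theta$ is diagonalizable with eigenvalues in $q_\al^\Z$. Indeed, the Serre relation says that $\prod_{j=0}^r(\mathrm{Ad}f-q_\al^{r-2j})$ kills $f_\bt$, where $r=-(\bt,\al^\vee)$. So the claim holds for the automorphism $\mathrm{Ad}f$ of $U^-[f^{-1}]$. Further, $\Theta=\Theta_0+\Theta_1$, where $\Theta_0=K_\al^{-1}\tp\mathrm{Ad}f$ and $\Theta_1(v\tp u)=fv\tp uf^{-1}$ is nilpotent, with $\Theta_0\Theta_1=q_\al^2\Theta_1\Theta_0$. If $x$ is an eigenvector of $\Theta_0$, then $\Theta$ is triangular with distinct eigenvalues on the span of the $\Theta_1^ix$. This proves the claim.

Let $\Theta^t$ act by $q_\al^{jt}$ on the eigenspace of $q_\al^j$. For $z\in L(E)[\mu]$ and $k=(\mu,\al^\vee)$ define
\begin{equation}\label{s}
(s_\al z)(s_\al\cdot\la)=f^k\,\Theta^{l_\al(\la)}\bigl(z(\la)\bigr).
\end{equation}
The right-hand side is a Laurent polynomial function of $\la$.

Suppose that $l_\al(\la)=n$ is a large integer. Then $f^{n+k}z1_\la$ is a singular vector whose weight is negative on $\al^\vee$. The quotient of $E\tp M_\la$ by $E\tp U^-f^n1_\la\simeq E\tp M_{s_\al\cdot\la}$ is locally finite over $e_\al,f_\al$, so it has no such singular vectors. Hence (\ref{s}) lies in $E\tp U^-$, represents a singular vector of $E\tp M_{s_\al\cdot\la}$, and satisfies
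\begin{equation}\label{s2}
(s_\al z)f^n1_\la=f^{n+k}z1_\la .
\end{equation}
Such $\la$ are Zariski dense in the spectrum of $U^0$. Therefore $s_\al z\in L(E)[s_\al\mu]$, and (\ref{s2}) determines it.

Involutivity, naturality, semilinearity and the statement on zeros are read off from (\ref{s}). Let $z,z'\in Z$ have weights $\mu,\mu'$, and put $k'=(\mu',\al^\vee)$. Apply (\ref{s2}) first to $1_\la$ and then to the singular vector $z'1_\la$ in $A\tp_UM_\la$:
$$
(s_\al z)(s_\al z')f^n1_\la=(s_\al z)f^{n+k'}z'1_\la=f^{n+k'+k}zz'1_\la .
$$
So $s_\al$ is multiplicative on $Z$. The same argument applies to $G$.
\end{proof}
\noindent
For each $w\in\Wc$ we fix a reduced word and denote the corresponding composition also by $w$.

\begin{propn}\label{determinant}
The $U^0$-module $L(E)[\mu]$ is free of rank $\dim E[\mu]$. An element $z$ is non-zero in its fiber at $\nu$ if and only if $z(\nu-\mu)\neq0$. As a map of left modules, $\varpi$ has determinant
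\begin{equation}\label{det}
\prod_{\al\in\Rm'^+}\prod_{n\geqslant1}[l_\al+n]^{r(\al,n)},\qquad
r(\al,n)=\begin{cases}\dim E[\mu+n\al],&(\mu,\al^\vee)+n\geqslant0,\\ \dim E[\mu],&(\mu,\al^\vee)+n\leqslant0,\end{cases}
\end{equation}
up to a unit.
\end{propn}
\begin{proof}
At dominant points, $L(E)[\mu]$ is free of the stated rank and is a direct summand of $(E\tp M)[\mu]$. Proposition \ref{reflections} carries local freeness and the description of fibers to all points. The module is finitely generated, and finitely generated projective modules over a Laurent polynomial ring are free, \cite{Sw}.

Denote by $D^\al_\mu$ the factor of (\ref{det}) corresponding to $\al$. Suppose first that $\Pi'=\{\al\}$ and $E$ is irreducible. Let $v\in E[\mu]$, and let $p$ be maximal with $e_\al^pv\neq0$. Then
$$
\wp(v\tp1)=\sum_{j=0}^p\frac{(-1)^j}{[j]_{q_\al}!\,[l_\al+1]\cdots[l_\al+j]}\,f_\al^j\bigl(e_\al^jv\tp K_\al^j\bigr),
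$$
and the vectors $f_\al^j(e_\al^jv\tp1)$ form a basis of $(E\tp M)[\mu]$. So $L(E)[\mu]$ is generated by $[l_\al+1]\cdots[l_\al+p]\,\wp(v\tp1)$. Since $r(\al,n)$ counts the $\al$-strings containing both $\mu$ and $\mu+n\al$, formula (\ref{det}) holds in rank one.

In general, fix $\al\in\Pi'$. Let $L^\al(E)\subset E\tp\C[f_\al]U^0$ be the module defined by $\{\al\}$ in place of $\Pi'$. Let $I\subset U^-$ be the ideal generated by the $f_\bt$, $\bt\neq\al$. Then
$$
E\tp M=(E\tp\C[f_\al]U^0)\oplus I(E\tp M),
$$
and both summands are stable under $e_\al$ and $f_\al$. After specialization at $\la$ they are also stable under right multiplication by $f_\al$. Projection to the first summand thus gives a map $\pr\colon L(E)\to L^\al(E)$. It is compatible with $\varpi$, and it commutes with $s_\al$ by (\ref{s2}). Hence
$$
\det\varpi_\mu\doteq D_\mu^\al\det\pr_\mu,\qquad \det\pr_{s_\al\mu}\doteq s_\al(\det\pr_\mu).
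$$
Also $s_\al D^\bt_\mu=D^{s_\al\bt}_{s_\al\mu}$ for $\bt\neq\al$. It follows that the ratios $u_\mu=\det\varpi_\mu/\prod_\bt D^\bt_\mu$ satisfy $u_{s_\al\mu}\doteq s_\al u_\mu$. They have neither zeros nor poles at dominant points, so they have none at all.
\end{proof}

\subsection{Finite generation}
\begin{lemma}\label{mirror}
The algebra $G$ has an anti-automorphism $\iota$ that preserves degrees and weights and satisfies $(\iota g)(\nu)=g(-\nu-2\rho)$ for $g\in U^0$.
\end{lemma}
\begin{proof}
Put $r=|\Rm'^+|$. The trivial $U^+$-module has a finite resolution by finitely generated graded free modules. We have $\Ext^i_{U^+}(\C,U^+)=0$ for $i\neq r$, while $\Ext^r_{U^+}(\C,U^+)$ is one dimensional of weight $-2\rho$. For the skew polynomial degeneration of $U^+$ these facts come from the Koszul resolution. They pass to $U^+$ by the spectral sequence of the PBW filtration.

The algebra $\Ac$ is free over $U^+$ on both sides. So the induced complex resolves $\Ac/\Ac\g'_+$, and its dual resolves the right module $\Ac/\g'_+\Ac$. Duality is an anti-isomorphism between the endomorphism rings of these two modules. The first ring is $G^{\mathrm{op}}$. The second is $G^r=\{x:x\g'_+\subset\g'_+\Ac\}/\g'_+\Ac$. We obtain a homogeneous isomorphism $G\to G^r$.

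Right multiplication by $K_\bt$ lifts to the resolution by sending a generator $\xi$ of weight $\gamma$ to $q^{-(\bt,\gamma)}K_\bt\xi$. So $K_\bt$ goes to $q^{-2(\bt,\rho)}K_\bt$. It remains to compose with the anti-automorphism of $\Ac$ that fixes all $e_\al,f_\al$ and inverts all $K_\bt$, which takes $G^r$ onto $G$.
\end{proof}

\begin{thm}\label{general}
For every $\Pi'\subset\Pi$, the algebra $Z_q(\g,\g')$ is finitely generated, left and right Noetherian, and free as a left and as a right $U_q(\h)$-module.
\end{thm}
\begin{proof}
Freeness follows from (\ref{Zsum}) and Proposition \ref{determinant}.

A left ideal $I\subset G$ generates a submodule $\Ac I$ of the Noetherian module $\Ac/\Ac\g'_+$. We claim that $\Ac I\cap G=I$ at every dominant point. Let $x=\sum_ia_iz_i$ be singular, with $a_i\in\Ac/\Ac\g'_+$ and $z_i\in I$. Right multiplication by $z_i$ is an $\Ac$-endomorphism. By Lemma \ref{projector}, $x=\wp x=\sum_i(\wp a_i)z_i$, and $\wp a_i$ belongs to the localization of $G$. This proves the claim.

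Now let $I_1\subset I_2\subset\ldots$ be left ideals of $G$. The finitely many chains $\Ac\,w(I_n)$, $w\in\Wc$, are all constant from some $n_0$ on. Given $\nu$, choose $w$ with $w\cdot\nu$ dominant. For $n\geqslant n_0$ we get $w(I_n)=w(I_{n_0})$ at $w\cdot\nu$, that is, $I_n=I_{n_0}$ at $\nu$. Hence $I_n=I_{n_0}$.

So $G$ is left Noetherian, and it is right Noetherian by Lemma \ref{mirror}. The left ideal $\bigoplus_{d>0}G_d$ has finitely many homogeneous generators. By induction on the degree, they generate the algebra $G$ together with $G_0=U^0$. Both properties pass from $G=\gr Z$ to $Z$.
\end{proof}

\begin{remark}
The theorem also holds for $A=U(\g)$ and any subalgebra $\g'$ that is reductive in a finite dimensional Lie algebra $\g$. Take for $P$ the symmetrization of $S(\mathfrak p)$, where $\mathfrak p$ is an invariant complement to $\g'$, so that $\Ac=S(\mathfrak p)\rtimes U(\g')$. Let $U^0$ be the enveloping algebra of a Cartan subalgebra of $\g'$, and replace $[x]$ by $x$. The operator $\Theta$ is now locally unipotent, and $\Theta^t=\exp(t\log\Theta)$. Swan's theorem is replaced by that of Quillen and Suslin. In Lemma \ref{mirror} one uses the Chevalley--Eilenberg resolution and the antipode. The rest of the proof is unchanged.
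\end{remark}

\section{$R$-matrix and elements of low degree}
From now on $\g$ is of type $B$, $C$ or $D$ and has rank $m+1$, and $\g'$ is the subalgebra of the same type and rank $m$. We assume $m\geqslant1$, and $m\geqslant2$ in type $D$. Let $\dt,\ve_1,\ldots,\ve_m$ be the standard orthonormal basis of $\h^*$. The only simple root outside $\Pi'$ is $\al_0=\dt-\ve_1$.

Weights and points will be taken modulo $\C\dt$ unless $\dt$ is displayed. Thus ``at $\nu$'' means at all the points $\nu+t\dt$. We write $P_{d,\mu}$ and $G_{d,\mu}$ for the components of degree $d$ and weight $\mu$ in this sense.

The natural $U_q(\g')$-module $V$, of dimension $N$, has a weight basis $v_j$ indexed by the ordered set
$$
\Ic=\{1\prec\ldots\prec m\prec0\prec-m\prec\ldots\prec-1\},
$$
where $0$ occurs only in type $B$. The weight of $v_j$ is $\ve_j$, with $\ve_{-j}=-\ve_j$ and $\ve_0=0$. The degree one parts of $A_\pm$ are two copies of $V$. Their bases $v_j^\pm$ have weights $\pm\dt+\ve_j$, and we take $v_1^-=f_{\al_0}$.

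\subsection{Lowering and raising operators}
Let $\Ru$ be the R-matrix of $U_q(\g')$ and $\pi$ the representation in $V$. The entries of $(\pi\tp\id)(\Ru)$ and $(\pi\tp\id)(\Ru_{21})$ are expressed through the Chevalley generators in \cite{AM}. Put
$$
X=q^{2(\rho,\ve_1)}(\pi\tp\id)(\Ru_{21}\Ru)=\sum_{i,j}e_{ij}\tp X_{ij},\qquad
x_j=q^{2(\rho,\ve_j)}K_{2\ve_j}\ \ (j\neq0),\qquad x_0=q^{-1}.
$$
In this section $U^0$ acts on $V\tp M$ from the right. Let $\Ec$ be the algebra of bimodule endomorphisms of $V\tp M$. It contains $X$.

The vectors $v_i\tp1$, $i\preccurlyeq j$, generate a sub-bimodule $F_j$; let $F_{\prec j}$ be the preceding one. The quotient $F_j/F_{\prec j}$ is a universal Verma module with highest vector $v_j\tp 1$. For weight reasons every $\phi\in\Ec$ preserves the $F_j$, so it acts on this quotient by an element $\phi_j\in U^0$. The expression of $\Ru_{21}\Ru$ through the quantum Casimir element shows that $X$ acts by $x_j$, cf. \cite[Section 3]{M}.

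Set $\Sigma=\{-1\}$, $\varnothing$, $\{1,-1\}$ in types $B$, $C$, $D$, respectively. For $i>0$ put $d_{-i}=\prod_{\kappa\in\Sigma}(x_i-\kappa)$, and put $d_j=1$ for the remaining indices. Define
$$
\zeta_j=\prod_{i\prec j}(X-x_i)\,(v_j\tp1)\,d_j^{-1},\qquad D_j=d_j^{-1}\prod_{i\prec j}(x_j-x_i)\in U^0 .
$$

\begin{lemma}\label{steps}
The vector $\zeta_j$ lies in $V\tp M$ and generates $L(V)[\ve_j]$.
\end{lemma}
\begin{proof}
The operator $\prod_{i\prec j}(X-x_i)$ kills $F_{\prec j}$, which contains $\g'_+(v_j\tp1)$. So $\zeta_j$ is singular, and $\varpi(\zeta_j)=v_j\tp D_j$. As $L(V)[\ve_j]$ has rank one, it suffices to compare $D_j$ with (\ref{det}), rewritten at $\la=\nu-\ve_j$.

A root $\ve_i-\ve_j$ with $i\prec j$ contributes $x_i-x_j$ if $i\neq 0,-j$. For $j=-i$, $i>0$, the root $2\ve_i$ of type $C$ contributes $x_i^2-1\doteq x_i-x_{-i}$. For the same $j$, the root $\ve_i$ of type $B$ contributes $(x_i-q)(x_i-1)\doteq(x_0-x_{-i})(x_i-x_{-i})/d_{-i}$. In type $D$ there is no such root, and $x_i-x_{-i}\doteq d_{-i}$. The product of the contributions is $D_j$ up to a unit.
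\end{proof}

Substituting $v_i^\pm$ for $v_i$ in $\zeta_j$, we get elements $z_j^\pm\in Z$, which form a basis of $G_1$. Note that $z_1^\pm=v_1^\pm$. Up to rational Cartan factors, $z_j^-$ and $z_j^+$ are the degree one lowering and raising operators of \cite{AM}. Their normalization is the one found in \cite{M}.

\subsection{Quadratic elements}
Put $\chi(u)=\prod_{j\in\Ic}(u-x_j)$, so that $\chi(X)=0$. For $\kappa\in\Sigma$ define
$$
Y_\kappa=\frac{\chi(u)-\chi(\kappa)}{u-\kappa}\bigg|_{u=X}\cdot\prod_{i=1}^m(x_i-\kappa)^{-1}.
$$

\begin{propn}\label{endomorphisms}
The $N$ operators
\begin{equation}\label{basis}
X^k\quad(0\leqslant k<N-|\Sigma|),\qquad Y_\kappa\quad(\kappa\in\Sigma)
\end{equation}
belong to $\Ec$ and form its basis over $U^0$.
\end{propn}
\begin{proof}
Put $D=\prod_jD_j$ and $p_\kappa=\prod_{i=1}^m(x_i-\kappa)$, so that $\chi(\kappa)\doteq p_\kappa^2$. After inverting $D$, the module $V\tp M$ is the direct sum of the submodules generated by the $\zeta_j$. Each $\phi\in\Ec$ acts on them by the $\phi_j$, which therefore determine $\phi$.

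The eigenvalues of $Y_\kappa$ are $-\chi(\kappa)/p_\kappa(x_j-\kappa)$, and they lie in $U^0$. So the denominators of $Y_\kappa$ divide a power of $D$. By definition they also divide $p_\kappa$, which is coprime to $D$. Hence $Y_\kappa\in\Ec$.

Consider the matrix of eigenvalues of the operators (\ref{basis}). The functions $u^k$ and $(u-\kappa)^{-1}$, multiplied by $\prod_{\kappa}(u-\kappa)$, form a basis of the polynomials of degree less than $N$. So the determinant of this matrix is $\prod_{i\prec j}(x_j-x_i)/\prod_\kappa p_\kappa=D$, up to a unit.

Suppose that $\phi\in\Ec$ has $\phi_i=0$ for all $i\prec j$. Then $\phi$ kills $F_{\prec j}$, so $\phi(v_j\tp1)$ is singular. By Lemma \ref{steps}, $D_j$ divides $\phi_j$. Localize at a prime ideal of height one and choose a basis of $\Ec$ with a triangular matrix of eigenvalues. Its determinant is divisible by $D$. Therefore (\ref{basis}) is a basis at every such prime, and so it is a basis.
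\end{proof}

Let $c=\sum_ic_i\,v_{-i}\tp v_i$ be a non-zero invariant in $V\tp V$. For $\phi=\sum e_{ji}\tp\phi_{ji}\in\Ec$ and $(a,b)\in\{(-,-),(-,+),(+,+)\}$ put
\begin{equation}\label{y}
y^{ab}(\phi)=\sum_{i,j\in\Ic}c_i\,v^a_{-i}\,v^b_j\,\phi_{ji}\mod J .
\end{equation}
Here $\phi_{ji}\in M$ is defined by $\phi(v_i\tp1)=\sum_jv_j\tp\phi_{ji}$. For $\phi=X^k$ it is the matrix entry $(X^k)_{ji}$.

\begin{lemma}\label{quadratic}
The elements (\ref{y}) lie in $Z$. With $\phi$ from (\ref{basis}), they span $G_{2,0}$ over $U^0$.
\end{lemma}
\begin{proof}
As $V$ is self-dual, $\phi\mapsto(\id\tp\phi)(c\tp1)$ is an isomorphism from $\Ec$ to $L(V\tp V)[0]$. The algebras $A_\pm$ are generated in degree one, so $P_2$ is the sum of the images of $V\tp V$ under the three maps $v_i\tp v_j\mapsto v_i^av_j^b$. The functor $L$ is exact by complete reducibility. Now apply Proposition \ref{endomorphisms}.
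\end{proof}

\section{Mickelsson algebras of orthosymplectic pairs}
For $j\neq0$ write $\mu_j=(\mu,\ve_j)$ and $l_j(\nu)=(\nu+\rho,\ve_j)$. Recall that $j$ may be negative.

\subsection{Non-zero weights}
\begin{lemma}\label{koszul}
In $P\subset\Ac$ one has $v_1^+v_1^-=t\,v_1^-v_1^+$ for some $t\in\C^\times$. If $\mu_1>0$, then the sequence
\begin{equation}\label{K}
0\to P_{d-2,\mu-2\ve_1}\to P_{d-1,\mu-\ve_1}^{\oplus2}\to P_{d,\mu}\to0,
\end{equation}
with maps $p\mapsto(pv_1^+,-t\,pv_1^-)$ and $(p,p')\mapsto pv_1^-+p'v_1^+$, is exact.
\end{lemma}
\begin{proof}
In $\Ac$, the element $v_1^-=f_{\al_0}$ commutes with the weight vectors of $A_+$ up to powers of $q$. Since $A_\pm$ is a graded domain, $A_\pm=B_\pm\tp\C[v_1^\pm]$ for a graded complement $B_\pm$ to $A_\pm v_1^\pm$. The character of $A_\pm$ shows that all weights $\gamma$ of $B_\pm$ have $\gamma_1\leqslant0$. Hence $P$ is a free right module, generated by $B_-B_+$, over the quantum plane in $v_1^\pm$. The Koszul resolution of that plane gives (\ref{K}).
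\end{proof}

\begin{propn}\label{factor}
Let $j\neq0$ and $\mu_j>0$. Then
\begin{equation}\label{right}
G_{d,\mu}=G_{d-1,\mu-\ve_j}\,G_{1,\ve_j}
\end{equation}
at $\nu$, except possibly in the following cases:
\begin{itemize}
\item[i)] there is $k\neq0,\pm j$ with $\mu_k\geqslant\mu_j$ and $\Re\,l_k(\nu)>\Re\,l_j(\nu)$;
\item[ii)] $\g$ is of type $B$, $\mu_j=1$ and $\Re\,l_j(\nu)=-\frac12$.
\end{itemize}
If $\mu=\ve_j$ and $d$ is odd, then (\ref{right}) holds at all points.
\end{propn}
\begin{proof}
The group $\Wc$ permutes the $\ve_j$, $j\neq0$, transitively, so we may take $j=1$. Since $z_1^\pm=v_1^\pm$, the formulas of Lemma \ref{koszul} define a complex of free left $U^0$-modules
\begin{equation}\label{KG}
0\to G_{d-2,\mu-2\ve_1}\to G_{d-1,\mu-\ve_1}^{\oplus2}\to G_{d,\mu}\to0 .
\end{equation}
The map $\varpi$ sends it to the exact sequence (\ref{K}) tensored with $U^0$.

The first arrow of (\ref{KG}) is injective on every fiber. This follows from Proposition \ref{determinant} and (\ref{product}), because $\Ac$ is a domain. Its cokernel is thus locally free, of the same rank as $G_{d,\mu}$. The induced map from the cokernel to $G_{d,\mu}$ has determinant
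$$
\Omega=\frac{(\det\varpi_{d-1,\mu-\ve_1})^2}{\det\varpi_{d-2,\mu-2\ve_1}\,\det\varpi_{d,\mu}},
$$
and (\ref{right}) holds wherever $\Omega\neq0$.

Write $p_d(\gamma)=\dim P_{d,\gamma}$. By (\ref{K}),
\begin{equation}\label{euler}
p_d(\gamma)-2p_{d-1}(\gamma-\ve_1)+p_{d-2}(\gamma-2\ve_1)=0\qquad\text{if }\gamma_1>0.
\end{equation}
Fix $\al\in\Rm'^+$ and $n\geqslant1$, and put $a=(\ve_1,\al^\vee)\geqslant0$. We compute the exponent of $[l_\al+n]$ in $\Omega$ from (\ref{det}). If $(\mu,\al^\vee)+n\leqslant0$, it vanishes by (\ref{euler}) with $\gamma=\mu$. If $(\mu,\al^\vee)+n\geqslant2a$, it vanishes by (\ref{euler}) with $\gamma=\mu+n\al$. So $\Omega(\nu)=0$ requires
$$
0<(\mu,\al^\vee)+n<2a,\qquad\Re\,l_\al(\nu)=-n,
$$
for some $\al$ and $n$. For $\al=\ve_1-\ve_k$, $k\neq0,\pm1$, this gives $\mu_k=\mu_1+n-1$, and we are in case i). For $\al=2\ve_1$ it is impossible. For $\al=\ve_1$ it gives $n=\mu_1=1$, which is case ii).

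Now let $\mu=\ve_1$. Case i) cannot occur. In case ii) the exponent is
$$
2p_{d-1}(\ve_1)-p_d(2\ve_1)-p_{d-2}(-\ve_1)=p_{d-2}(0)-p_{d-2}(\ve_1).
$$
The character of $P$ is that of $S(V\oplus V)$. Split $V=\C^3\oplus V'$, where $\C^3$ has the weights $0,\pm\ve_1$. The last difference is then the dimension of
$$
S(\C^3\oplus\C^3)^{SO(3)}\tp S(V'\oplus V')[0]
$$
in degree $d-2$. The first factor is generated by three scalar products, and the second also lies in even degrees. So the exponent is zero for odd $d$.
\end{proof}

By Lemma \ref{mirror}, the opposite factorization
\begin{equation}\label{left}
G_{d,\mu}=G_{1,\ve_j}\,G_{d-1,\mu-\ve_j}
\end{equation}
holds at $\nu$ if and only if (\ref{right}) holds at $\nu^*=\mu-\nu-2\rho$. Note that $l_j(\nu^*)=\mu_j-l_j(\nu)$.

\begin{propn}\label{nonzero}
If $\mu\neq0$, then $G_{d,\mu}\subset G_{d-1}G_1+G_1G_{d-1}$.
\end{propn}
\begin{proof}
Fix $\nu$. Among the indices with $\mu_j>0$, choose $j$ with the largest $\Re\,l_j(\nu)$. This excludes case i) of Proposition \ref{factor}, so (\ref{right}) holds at $\nu$ unless we are in case ii). In that case $\Re\,l_j(\nu^*)=\frac32$. The index chosen by the same rule at $\nu^*$ then avoids both exceptions, and (\ref{left}) holds for it at $\nu$.
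\end{proof}

\subsection{Zero weight}
We argue by induction on $m$. The roots orthogonal to $\ve_1$ define a pair $\dot\g\supset\dot\g'$ of the same type and of ranks $m$ and $m-1$. Objects attached to this pair will carry a dot, and their Cartan part will be all of $U^0$. A root vector of $\dot\g$ of weight $\bt$ has degree $|(\bt,\dt)|$. This agrees with our filtration, except that the generators of $\dot\g=\mathfrak{sp}(2)$ get degree two.

\begin{lemma}\label{HC}
There is a filtered algebra homomorphism $\psi$ between the zero weight parts of $Z$ and $\dot Z$ which is identical on $U^0$. At dominant points it induces surjections $G_{d,0}\to\dot G_{d,0}$ with kernels $G_{d-1,-\ve_1}G_{1,\ve_1}$.
\end{lemma}
\begin{proof}
Let $T$ be Lusztig's automorphism for $\al_0$, \cite[Chapter 8]{Jan}. It interchanges the $\dt$- and $\ve_1$-components of weights, and it fixes the generators of $\dot\g'$. We realize $\dot A$ as $T(U)$. The elements $Te_\al$ and $Tf_\al$, $\al\in\Pi'$, lie in $U_q(\g_\pm)$, so the filtrations satisfy $\dot A^{\leqslant d}\subset A^{\leqslant d}$.

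Let $A^{(k)}$ be the span of the vectors of weights $\bt$ with $(\bt,\ve_1)=k$. Applying $T$ to the decomposition $A=A_-UA_+$, we get
$$
A^{(0)}=\dot A\oplus\sum_{k>0}A^{(-k)}A^{(k)} .
$$
The second summand is an ideal; let $\psi\colon A^{(0)}\to\dot A$ be the projection along it. Since $(\al,\ve_1)\geqslant0$ for $\al\in\Pi'$, it maps $J\cap A^{(0)}$ onto $\dot J$ and $\g'_-A\cap A^{(0)}$ onto $\dot\g'_-\dot A$. Hence it induces a homomorphism between the zero weight parts of $Z$ and $\dot Z$. It also induces a compatible map between the zero weight parts of $\bar Z=A/(\g'_-A+J)$ and of its dotted counterpart.

We claim that
\begin{equation}\label{span}
A^{(0)}\cap A^{\leqslant d}\subset\dot A^{\leqslant d}+A^{\leqslant d-1}v_1^++A^{\leqslant d-1}v_1^-+J .
\end{equation}
Take a reduced word for the longest element of the Weyl group of $\g$ that starts with $s_{\al_0}$ followed by the longest element of $\Wc$. The corresponding PBW basis consists of monomials
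$$
n_-\,t_-\,f_{\al_0}^a\,K\,e_{\al_0}^b\,t_+\,n_+ .
$$
Here $t_\pm\in T(U^\pm)$, and $n_\pm$ are products of root vectors of weights $\pm\bt$, where $\bt>0$ and $(\bt,\ve_1)>0$. Such a root $\bt$ either belongs to $\Rm'^+$ or equals $\dt+\ve_1$. In the first case $e_\bt\in J$, and in the second $e_\bt\in U^0v_1^++J$.

Thus the monomials with $n_+\neq1$ lie in the right-hand side of (\ref{span}). If $n_+=1$ and $a>0$, we move one factor $f_{\al_0}=v_1^-$ to the right, modulo terms of lower degree, and use induction on $d$. If $n_+=1$ and $a=0$, then a monomial from $A^{(0)}$ must have $b=0$ and $n_-=1$, so it lies in $\dot A^{\leqslant d}$. This proves (\ref{span}).

The map $\psi$ kills $A^{(-1)}v_1^\pm$ and is identical on $\dot A$. Moreover, $\dot\g'_-\dot A+\dot J\subset\g'_-A+J$. So (\ref{span}) shows that $\psi$ maps the zero weight part of $\bar Z^{\leqslant d}$ onto that of $\dot{\bar Z}{}^{\leqslant d}$. Its kernel there is the zero weight part of $\bar Z^{\leqslant d-1}v_1^++\bar Z^{\leqslant d-1}v_1^-$.

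The maps $\varpi$ embed $Z$ and $\dot Z$ in the double coset spaces and respect the decomposition (\ref{Zsum}). Hence $\psi$ is filtered. A dominant point is also dominant for $\dot\g'$, and there both embeddings are bijective by Lemma \ref{projector}. It remains to pass to the associated graded modules.
\end{proof}

\begin{lemma}\label{cubic}
In type $B$, at a dominant point $\nu$,
$$
G_{1,-\ve_1}G_{1,0}G_{1,\ve_1}\subset G_{1,0}G_{2,0}+G_{2,0}G_{1,0}.
$$
\end{lemma}
\begin{proof}
We have to treat the products $z^a_{-1}z^b_0z^c_1$, where $a,b,c\in\{+,-\}$. By Proposition \ref{determinant} and (\ref{product}), products of the elements $z_j^\pm$ vanish in no fiber. The component of $G_2$ of weight $2b\dt\pm\ve_1$ has rank one. Hence $z^b_{\pm1}z_0^b\doteq z_0^bz^b_{\pm1}$, which settles the cases $a=b$ and $b=c$.

Let $a=c=-b$. We have $z_0^b=g_0v_0^b+\sum_{k=1}^mu_kv_k^b$, where $u_k\in U^-U^0$ has weight $-\ve_k$, and $g_0\in U^0$ does not vanish at dominant points. Modulo $\g'_-\Ac$, the product $v_1^au_k$ lies in the degree one part of $A_a$, with coefficients in $U^0$, and has weight $\ve_1-\ve_k$. So it vanishes unless $k=1$. Therefore
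$$
\varpi(z_1^az_0^b)=g\,v_1^av_0^b+g'\,v_0^av_1^b,\qquad g(\nu+\ve_1)\neq0 .
$$
The vectors $v_1^av_0^b$, $v_0^av_1^b$ form a basis of their weight space in $P=A_a\tp A_b$. By (\ref{K}), so do $v_0^bv_1^a$, $v_0^av_1^b$. Hence $v_0^bv_1^a$ enters $v_1^av_0^b$ with a non-zero coefficient. At the dominant point $\nu+\ve_1$, Lemma \ref{projector} now gives
$$
z_1^az_0^b=h\,z_0^bz_1^a+h'\,z_0^az_1^b,
$$
with $h$ invertible. So at $\nu$ the product $z_{-1}^az_0^bz_1^a$ is a combination of $(z^a_{-1}z_1^a)z_0^b$ and $z^a_{-1}z_0^az_1^b$. The latter was treated above.
\end{proof}

\begin{propn}\label{zero}
If $d\geqslant3$, then $G_{d,0}=\sum_{0<k<d}G_{k,0}\,G_{d-k,0}$.
\end{propn}
\begin{proof}
We use induction on $m$, and then on $d$. The induction starts from $\mathfrak{so}(3)$, $\mathfrak{sp}(2)$ and $\mathfrak{so}(4)$, where $\g'$ has no roots and $G=\Ac$. In the first two cases $\Ac$ is generated over $U^0$ by two elements of zero weight, of degree one and two respectively. In the third it is generated by four $q$-commuting elements of degree one and weights $\pm\ve_1$. The statement is clear in these cases.

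Denote the right-hand side by $H_d$. It is stable under $\Wc$, so it suffices to work at a dominant point $\nu$. By Lemma \ref{HC} and the statement for $\dot\g$, we only need to show that $G_{d-1,-\ve_1}G_{1,\ve_1}\subset H_d$.

If $d$ is even, then $G_{d-1,-\ve_1}=G_{d-2,0}G_{1,-\ve_1}$ by the last assertion of Proposition \ref{factor}. So the product lies in $G_{d-2,0}G_{2,0}$.

Let $d$ be odd. Then $G_{d,0}=0$ in types $C$ and $D$, so we assume type $B$. For $\mu=-\ve_1$ we have $\Re\,l_{-1}(\nu^*)=1+\Re\,l_1(\nu)>0$. Thus (\ref{left}) applies with $j=-1$, and
$$
G_{d-1,-\ve_1}G_{1,\ve_1}=G_{1,-\ve_1}\,G_{d-2,0}\,G_{1,\ve_1}\qquad\text{at }\nu .
$$
The case $d=3$ is Lemma \ref{cubic}. For $d\geqslant5$, induction replaces $G_{d-2,0}$ by products $G_{k,0}G_{k',0}$ with $k,k'>0$, and one of $k,k'$ is even. If $k$ is even, then $G_{1,-\ve_1}G_{k,0}\subset G_{k,0}G_{1,-\ve_1}$, by (\ref{right}) in the odd degree $k+1$. If $k'$ is even, then $G_{k',0}G_{1,\ve_1}\subset G_{1,\ve_1}G_{k',0}$, by (\ref{left}) in the odd degree $k'+1$. In both cases the product lies in $H_d$.
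\end{proof}

\subsection{Generators}
\begin{thm}\label{main}
Let $\g$ be orthogonal or symplectic and $\g'$ its subalgebra of the same type and corank one. The algebra $Z_q(\g,\g')$ is generated by $U_q(\h)$, the $2N$ lowering and raising operators $z_j^\pm$, $j\in\Ic$, and the $3N$ quadratic elements
$$
y^{ab}(X^k)\quad(0\leqslant k<N-|\Sigma|),\qquad y^{ab}(Y_\kappa)\quad(\kappa\in\Sigma),
$$
where $(a,b)\in\{(-,-),(-,+),(+,+)\}$.
\end{thm}
\begin{proof}
By Propositions \ref{nonzero} and \ref{zero}, the algebra $G=\gr Z$ is generated by $G_0=U^0$, $G_1$ and $G_{2,0}$. By Lemmas \ref{steps} and \ref{quadratic}, the listed elements span $G_1$ and $G_{2,0}$ over $U^0$. Hence they generate $G$, and therefore $Z$.
\end{proof}

We finish by showing that the elements of degree one are not enough.

\begin{propn}\label{sharp}
Let $m\geqslant2$. Then $G$ is not generated by $G_0$ and $G_1$. In types $C$ and $D$, the algebra $U_q(\h)$ and the elements $z_j^\pm$ generate a proper subalgebra of $Z_q(\g,\g')$.
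\end{propn}
\begin{proof}
The point $\la=-\rho$ is dominant and fixed by the shifted action of $\Wc$. At this point (\ref{s}) reads $(s_\al z)(\la)=f_\al^kz(\la)$. Up to a unit, every $z_j^\pm$ with $j\neq0$ is obtained from $v_1^\pm$ by reflections with $k>0$. So $z_j^\pm1_\la\in U^-v_1^\pm1_\la$. Consequently, $\psi$ sends a zero weight product ending in such a $z_j^\pm$ to an element that vanishes at $\la$.

In types $C$ and $D$ there is no index $0$. The zero weight part of the subalgebra in question therefore maps to the scalars in the fiber of $\dot Z$ at $\la$. But $\psi$ is surjective at $\la$ in each degree, and $\dot G_{2,0}\neq0$. This proves both assertions for these types. In type $B$, the image of $G_1G_1$ in the fiber of weight $2\dt$ is spanned by $\psi(z_0^+)^2$, whereas the component of $\dot G_2$ of that weight has rank $m>1$.
\end{proof}

\end{document}
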